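# A pivotal player can name her price: a short proof of the Nissim–Vadhan–Xiao impossibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nissim, Vadhan and Xiao proved that no truthful, individually rational mechanism with finite payments can buy a non-trivially accurate count from people with unbounded, sensitive privacy valuations. We prove their theorem, with the same hypotheses and constants, using one pigeonhole step and one chain of inequalities about a single player. We also characterize the estimators that their hypotheses permit. This shows that their threshold $\delta\le 1/(6n)$, previously known to be tight up to a constant factor, is exactly tight.

## 1. Previous results and what is new

Ghosh and Roth [GR11, Theorem 5.1] showed that if privacy valuations are unbounded and themselves private, then no individually rational direct mechanism has non-trivial accuracy. In their model, privacy loss is measured by pure differential privacy and the total payment is observable.

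The main impossibility theorem of Nissim, Vadhan and Xiao [NVX14, Section 3], stated as Theorem 1 below, removes both restrictions. It assumes truthfulness only for players who are indifferent to privacy. Their proof is the only one I know of. It fixes a uniform payment bound and a uniform valuation threshold, then analyzes $2n+1$ hybrid inputs in which each player's valuation is raised and lowered in turn. They also show by subsampling that their condition $\delta\le 1/(6n)$ is tight up to a constant factor. Their separate results on monotonic valuations are not treated here.

This note makes two contributions.

1. **A simpler proof of Theorem 1** (Section 3). If a player's bit shifts the probability of an output event by $2\delta$, then she is $\delta$-distinguishable *whatever valuation she reports*. We can therefore find this one player before considering any incentives, and then let her report tend to infinity. The uniform bounds and the hybrids over valuations are no longer needed.
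2. **An exact converse** (Section 4), which shows that $1/(6n)$ cannot be replaced by any larger number, for any $n$.

Three ingredients come from earlier work. Changing bits one at a time is the standard argument behind group privacy [DMNS06]. Capping payments through the truthfulness of an indifferent player is from [NVX14]. The plan of finding one player and letting her overbid appears in Fleischer and Lyu [FL12, Lemma 2.1], in a different, Bayesian model where the decision to access a player's report is independent of that report. No outside result is used in the proofs.

## 2. The model and the theorem

The definitions are those of [NVX14].

There are $n$ players. Player $i$ has a bit $b_i\in\{0,1\}$, which she cannot misreport, and a privacy valuation $v_i\in\mathbb R$, which she can. On input $(b,v)\in\{0,1\}^n\times\mathbb R^n$, a randomized mechanism $M$ publishes an integer $M_{\rm out}(b,v)$ and makes payments. Player $i$'s expected payment is $\mathrm{Pay}_i(b,v)$. We write $\mathbf 0$ for the zero valuation vector and $e_i$ for the $i$-th unit vector.

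Player $i$ has a privacy loss function $\lambda_i(b,v,t,s,p_{-i})$, which may depend on $M$. Its arguments are the true input, her reported valuation $t$, the published integer, and the payments to the other players. Its expectation, when she reports $t$ and the others report truthfully, is $\mathrm{Loss}_i(b,v,t)$.

Two inputs are *$i$-neighbors* if they agree on the bits and valuations of all players other than $i$. The statistical distance between integer-valued random variables is
$$\Delta(X,Y)=\max_{S\subseteq\mathbb Z}\,\bigl|\Pr[X\in S]-\Pr[Y\in S]\bigr|.$$
An input $x$ is *$\delta$-distinguishable for $i$* if it has an $i$-neighbor $x'$ with $\Delta(M_{\rm out}(x),M_{\rm out}(x'))\ge\delta$.

The mechanism is *$(\alpha,\beta)$-accurate* on $(b,v)$ if
$$\Pr\Bigl[\,\bigl|M_{\rm out}(b,v)-\textstyle\sum_j b_j\bigr|\ge\alpha n\Bigr]\le\beta .$$

The hypotheses, each imposed for every player $i$, are as follows.

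* **(N) Non-negative losses.** $\lambda_i\ge0$.
* **(I) Losses respect indifference.** If $v_i=0$, then $\mathrm{Loss}_i(b,v,t)$ does not depend on $t$.
* **(G$_\delta$) Losses are increasing for $\delta$-distinguishability.** For all $\ell>0$, $b$ and $v_{-i}$ there is a real number $T_i(\ell,b,v_{-i})$ with the following property. If $v_i\ge T_i(\ell,b,v_{-i})$ and $(b,v)$ is $\delta$-distinguishable for $i$, then $\mathrm{Loss}_i(b,v,v_i)>\ell$.
* **(R) Individual rationality.** $\mathrm{Pay}_i(b,v)\ge \mathrm{Loss}_i(b,v,v_i)$ for all $(b,v)$.
* **(F) Finite payments when all players are indifferent.** $\mathrm{Pay}_i(b,\mathbf 0)$ is finite for all $b$.
* **(T) Truthfulness for indifferent players.** If $v_i=0$, then for all $t$,
$$\mathrm{Pay}_i(b,v)-\mathrm{Loss}_i(b,v,0)\ \ge\ \mathrm{Pay}_i(b,v+te_i)-\mathrm{Loss}_i(b,v,t).$$

**Theorem 1** (Nissim, Vadhan and Xiao). *If these six hypotheses hold for some $\delta\le 1/(6n)$, then $M$ is not $(1/2,1/3)$-accurate on both $(0^n,\mathbf 0)$ and $(1^n,\mathbf 0)$.*

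## 3. The proof

Suppose $M$ is accurate on both inputs, and let $q(x)=\Pr[M_{\rm out}(x)>n/2]$. Then $q(0^n,\mathbf 0)\le 1/3$ and $q(1^n,\mathbf 0)\ge 2/3$. Turning on the bits one at a time, we find $a,b\in\{0,1\}^n$ that differ in a single bit $i$ and satisfy
$$q(b,\mathbf 0)-q(a,\mathbf 0)\ \ge\ \frac1{3n}\ \ge\ 2\delta .$$

Every real number, and in particular $q(b,te_i)$, is at distance at least $\delta$ from one of $q(a,\mathbf 0)$ and $q(b,\mathbf 0)$. Since $(b,te_i)$ is an $i$-neighbor of both inputs, it is $\delta$-distinguishable for $i$ for every $t$. Hence, as $t\to\infty$,
$$\mathrm{Pay}_i(b,\mathbf 0)\ \overset{\rm (T),(I)}{\ge}\ \mathrm{Pay}_i(b,te_i)\ \overset{\rm (R)}{\ge}\ \mathrm{Loss}_i(b,te_i,t)\ \overset{({\rm G}_\delta)}{\longrightarrow}\ \infty. \tag{$*$}$$
The first inequality is (T) with its two loss terms cancelled: they are equal by (I), and finite by (N), (R) and (F). But $(*)$ contradicts (F). $\qquad\blacksquare$

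### Comparison with the original proof

| | Proof in [NVX14] | Proof above |
|---|---|---|
| Auxiliary constants | A maximum $P$ of $n2^n$ payments, then a maximum $L$ of $n2^n$ thresholds depending on $P$ | None |
| Path of inputs | $2n+1$ doubly indexed inputs, moving each valuation $0\to L\to0$ as the bits change | $n$ bit flips, with all valuations zero |
| Incentive constraints | Applied to every player along the path, through a separate claim on payments | Applied to one player at one bit vector |
| Probability | Triangle inequality over $2n$ statistical distances, then a threshold test | Pigeonhole on the probability of one event |

The proof also isolates the role of truthfulness. Everything in $(*)$ after the first inequality uses only accuracy, (R) and (G$_\delta$). So under these three assumptions alone, there are $b$ and $i$ with $\mathrm{Pay}_i(b,te_i)\to\infty$. When nobody cares about privacy, this player can obtain as large a payment as she likes by pretending to care. In particular, Theorem 1 remains true if (T) holds only up to a fixed additive error, however large.

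## 4. An exact converse

This section is not needed for Theorem 1. It shows that a bit with influence at least $2\delta$, the obstruction found above, is the only obstruction.

**Theorem 2.** *Let $\delta>0$, and let $A:\{0,1\}^n\to\mathbb Z$ be a randomized function. The following are equivalent.*

1. *There are a mechanism $M$ and loss functions satisfying the six hypotheses such that $M_{\rm out}(b,\mathbf 0)$ is distributed as $A(b)$ for every $b$.*
2. *$\Delta(A(a),A(b))<2\delta$ whenever $a$ and $b$ differ in one bit.*

*Proof.* **(1 ⇒ 2).** Suppose $a$ and $b$ differ only in bit $i$, and $\Delta(A(a),A(b))\ge2\delta$. Choose a set $S$ attaining this distance, and put $q(x)=\Pr[M_{\rm out}(x)\in S]$. Then $|q(b,\mathbf 0)-q(a,\mathbf 0)|\ge2\delta$. The second paragraph of the proof of Theorem 1 now applies word for word and gives a contradiction.

**(2 ⇒ 1).** On input $(b,v)$, set $c_j=b_j$ if $v_j=0$, and let $c_j$ be an independent fair coin otherwise. Publish $A(c)$ and pay nothing. Then $M_{\rm out}(b,\mathbf 0)$ is distributed as $A(b)$. Define
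$$\lambda_i(b,v,t,s,p_{-i})=\begin{cases}|v_i|&\text{if $(b,v)$ is $\delta$-distinguishable for $i$,}\\ 0&\text{otherwise.}\end{cases}$$
These losses satisfy (N) and (I), and they satisfy (G$_\delta$) with $T_i=\ell+1$. We show that they vanish identically for this mechanism. Since the payments also vanish, (R), (F) and (T) will follow.

If $v_i=0$, the loss is zero by definition. So fix $(b,v)$ with $v_i\ne0$. For $k\in\{0,1\}$, let $\mu_k$ be the distribution of $A(c)$ when $c_i=k$ and the other coordinates of $c$ are drawn as on input $(b,v)$. Averaging condition 2 over the finitely many values of $c_{-i}$ gives $\Delta(\mu_0,\mu_1)<2\delta$.

The output distribution on $(b,v)$ is $\mu=(\mu_0+\mu_1)/2$. On any $i$-neighbor it is $\mu_0$, $\mu_1$ or $\mu$. Each of these is at distance at most $\tfrac12\Delta(\mu_0,\mu_1)<\delta$ from $\mu$. Thus $(b,v)$ is not $\delta$-distinguishable for $i$, and the loss is zero. $\qquad\blacksquare$

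**Corollary 3.** *For every $n\ge1$ and every $\delta>1/(6n)$, there are a mechanism and loss functions satisfying the six hypotheses such that the mechanism is $(1/2,1/3)$-accurate on both $(0^n,\mathbf 0)$ and $(1^n,\mathbf 0)$.*

*Proof.* Let $A(b)=n$ with probability $\frac13+\frac1{3n}\sum_j b_j$, and let $A(b)=0$ otherwise. On each of $0^n$ and $1^n$, it returns the exact count with probability $2/3$. Changing one bit moves its distribution by exactly $1/(3n)<2\delta$ in statistical distance. Apply Theorem 2. $\qquad\blacksquare$
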